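\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newenvironment{Proof}{{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}
\newenvironment{Proofof}[1]{{\it Proof of #1.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bB}{\overline{B}}
\newcommand{\Stor}{S^{\rm tor}}
\newcommand{\ini}{\mathop{\rm in}\nolimits}
\newcommand{\Lie}{\mathop{\rm Lie}\nolimits}
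\newcommand{\Imm}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{On Hecke-equivariant compactifications of Shimura varieties
and of their Kuga--Sato families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all normal compactifications of a non-compact
Shimura variety of $\BQ$-simple type to which the Hecke correspondences
extend as finite correspondences. Apart from the Baily--Borel
compactification there is at most one, and it occurs only when all boundary
cones are half-lines. A Kuga--Sato family has none. Moreover,
on every smooth projective compactification of such a family,
the closures of the Hecke correspondences fail to respect composition,
already on cohomology in degree two. \\

\noindent Keywords: Shimura varieties, Picard surfaces,
Kuga--Sato families, Hecke correspondences, compactifications.
\end{abstract}

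\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14G35 (11F32, 14C25, 14E05, 32M15).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This article decides when a Shimura variety, or a Kuga--Sato
family over it, has a \emph{Hecke-equivariant compactification}. By this we
mean a normal compactification in which the closure of every Hecke
correspondence is finite over both factors. \\

The question comes from the construction of motives for automorphic forms.
If a smooth projective compactification is Hecke-equivariant, then the Hecke
algebra acts on its Chow motive, and Grothendieck motives can be
cut out directly. In his work on Picard surfaces, Wildeshaus observes that
equivariant compactifications of the Kuga--Sato families are not known, and
suggests that there may be none \cite[Introduction]{W}. This is his reason
for constructing the Hecke action through weight structures and the
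\emph{interior motive}. \\

For \emph{toroidal} compactifications the difficulty is familiar: a Hecke
operator moves the cone decomposition, so that one has to work with all
decompositions at once \cite{H,P}. That observation leaves open
what other compactifications can do, and we know of no earlier treatment of
them. Here no assumption is made on the boundary. \\

Our first result, Theorem~\ref{3A}, is a complete classification for the
Shimura variety itself. The Baily--Borel compactification is the only
Hecke-equivariant one, unless all boundary cones are half-lines. In that
case, which includes Picard surfaces, the toroidal compactification is unique,
and it is the only further example. In particular, Hilbert--Blumenthal and
Siegel varieties of dimension at least two have no smooth equivariant
compactification. Our second result, Theorem~\ref{3C}, says that a Kuga--Sato
family has no equivariant compactification, smooth or not.
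One could still hope that the closures of the Hecke correspondences, although
not finite, act on the motive of some smooth compactification.
Theorem~\ref{3D} excludes this too. \\

The scope of these results should be stated clearly. They confirm the
expectation of \cite{W}, in the sense made precise above and for all
groups considered here. They do not answer the deeper questions
left open there: whether the interior motive of a Picard surface is finite
dimensional, and whether the Hecke idempotents lift to rational equivalence.
We have not been able to settle either. \\

Section~\ref{1} attaches a valuation to each point of a boundary cone. The
rational points of the parabolic subgroup have dense orbits in the cone, and
this forces all these valuations to have the same center on an equivariant
compactification (Proposition~\ref{1C}). In Section~\ref{2}, Hecke translation
is used to move an arbitrary arc into general position. We deduce that the
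birational map from a standard compactification to an equivariant one is
regular along certain strata. The main results are stated in Section~\ref{3}.
Section~\ref{4} completes the classification, and Section~\ref{5} treats
Kuga--Sato families by means of local monodromy. \\

Two ideas are borrowed from complex dynamics. Dense orbits of monomial
valuations as an obstruction to good models appear in Favre's work on monomial
maps \cite{F}. Lemma~\ref{5B} is a version for correspondences of the principle
of Forn{\ae}ss and Sibony that contracted divisors spoil the functoriality of
pull-back \cite{FS}. A related phenomenon on the universal elliptic curve was
found by Burgos Gil, Kramer and K\"uhn \cite{BKK}: the invariant metric on the
Jacobi line bundle defines a $b$-divisor that lives on no single model. \\

{\bf Notation and conventions}: Varieties are over $\BC$.
A \emph{compactification} of $X$ is a normal proper variety containing $X$
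as a dense open subset. We write $\Delta$ for a disc around $0$, $\Delta^*$
for the punctured disc, and $e(s)=\exp(2\pi i s)$. An \emph{arc} in $X$ is a map
$\Delta^*\to X$ obtained by restricting a morphism from a smooth algebraic
curve to a small punctured neighbourhood of a point of its completion.
It has a limit in every compactification. For a linear algebraic group $H$
over $\BQ$, let $H(\BR)^+$ be the identity component of $H(\BR)$, and
$H(\BQ)^+=H(\BQ)\cap H(\BR)^+$. If $H$ is connected, then $H(\BQ)$ is dense in
$H(\BR)$ (\emph{real approximation}, \cite[Chap.~7]{PR}).
Vector groups are identified with their Lie algebras.

\section{Valuations at the boundary}\label{1}

Throughout, $G$ is a connected semi-simple group over $\BQ$ that is
almost $\BQ$-simple and of positive $\BQ$-rank, and whose symmetric space $D$ is
Hermitian. Fix a neat arithmetic subgroup $\Gamma\subset G(\BQ)^+$.
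Put $S=\Gamma\backslash D$, and let $S^*$ be its Baily--Borel compactification.
For $g\in G(\BQ)^+$ put $S_g=(\Gamma\cap g^{-1}\Gamma g)\backslash D$.
The maps $z\mapsto z$ and $z\mapsto gz$ induce finite \'etale morphisms
\[
p_g,\,q_g : S_g\longrightarrow S \; .
\]

\begin{Def}\label{1A}
A compactification $\bS$ of $S$ is \emph{equivariant for $g$} if there is a
compactification $\bS_g$ of $S_g$ such that $p_g$ and $q_g$ both extend to finite
morphisms $\bS_g\to\bS$. It is \emph{Hecke-equivariant} if it is
equivariant for all $g\in G(\BQ)^+$.
\end{Def}

Equivalently, the closure of the image of $(p_g,q_g)$ in $\bS\times\bS$ is finite
over both factors; $\bS_g$ is then the normalization of this closure in $S_g$.
The compactification $S^*$ is Hecke-equivariant. \\

We recall what we need of the theory of the boundary; see \cite{BB},
\cite[Chap.~II, III]{AMRT} and \cite[Chap.~4, 6]{P}. Let $F$ be a proper
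rational boundary component of $D$. Denote by $Q$ the associated maximal
parabolic subgroup, by $W$ its unipotent radical, by $U$ the center of $W$,
and by $J$ the centralizer of $U$ in $Q$. Put $E=W/U$, and choose a Levi
subgroup $L$ of $Q$ over $\BQ$.

\begin{enumerate}
\item[(B1)] The open subset $D(F)=U(\BC)\cdot D$ of the compact dual is a
trivial principal $U(\BC)$-bundle over a complex manifold $D'(F)$. The latter is
fibred over $F$ in complex affine spaces, on each of which $E(\BR)$ acts simply
transitively. There is a $Q(\BR)^+$-equivariant map $\Phi:D(F)\to U(\BR)$
with $\Phi(u\cdot x)=\Phi(x)+\Imm u$, and $D=\Phi^{-1}(C)$ for an open convex
cone $C$ containing no line. The group $Q(\BR)^+$ is transitive on $C$, and
$J(\BR)^+$ is transitive on each fibre of $\Phi$.

\item[(B2)] There is a central $\BQ$-cocharacter $w$ of $L$ whose weight spaces
in $\Lie G$ of weights $0,1,2$ are $\Lie L$, $E$ and $U$.
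It acts trivially on $F$. The fixed points of $w(\BR_{>0})$ in $D(F)$ form a
holomorphic $L(\BR)^+$-equivariant section $\sigma:F\to D(F)$, and
$\Phi\circ\sigma=0$.

\item[(B3)] For $t\in F$, let $I_t$ be the complex structure on $E(\BR)$ given by
the fibre over $t$. Then $[v,I_tv]\in U(\BR)$ is non-zero for every $v\ne0$.

\item[(B4)] There is a normal $\BQ$-subgroup $G_l$ of $L$ such that
$\Gamma_l=\Gamma\cap G_l(\BQ)^+$ acts trivially on $F$, and such that $C$ is covered
by the $\Gamma_l$-translates of a rational polyhedral cone contained in its closure.

\item[(B5)] The images of the various $F$ stratify $S^*-S$. Putting
$\Gamma_h=\Gamma\cap(J\cap L)(\BQ)^+$, the map from $\Gamma_h\backslash F$ to the
stratum of $F$ is finite and surjective. If $F'$ lies in the boundary of $F$,
then the group $U$ of $F'$ strictly contains that of $F$; such pairs exist
exactly when the $\BQ$-rank is at least two. The parabolic subgroups belonging to
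the closed strata are conjugate under $G(\BQ)$.

\item[(B6)] An arc in $S$ whose limit lies in $S^*-S$ lifts to a map
\[
s\longmapsto (sy)\cdot\psi(e(s))\in D \qquad (\Imm s\gg0) \; ,
\]
for some $F$, some $y\in C\cap\Gamma$ and some holomorphic $\psi:\Delta\to D(F)$.
Its monodromy is $y$, and its limit in $S^*$ is given by the image of $\psi(0)$ in $F$.
\end{enumerate}

Property (B6) is obtained by extending the arc to a toroidal compactification
and reading it in a toric chart. \\

Fix $F$. Let $\CO$ be the ring of holomorphic functions $f$ on $D$ that are invariant
under some lattice in $U(\BQ)$, and whose Fourier--Jacobi expansion
\[
f=\sum_\chi f_\chi \; , \qquad f_\chi(u\cdot x)=e(\chi(u))f_\chi(x) \; ,
\]
involves only linear forms $\chi$ that are non-negative on $C$. Each $f_\chi$ extends
holomorphically to $D(F)$. The group $Q(\BQ)^+$ acts on $\CO$. A rational function on
$S$, or on any $S_g$, is a quotient of two modular forms, so it lies in the fraction
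field of $\CO$.

For $y\in C$, not necessarily rational, and $0\ne f\in\CO$, put
\[
\nu_y(f)=\min\{\chi(y)\,:\,f_\chi\ne0\} \; , \qquad
\ini_y f=\sum_{\chi(y)=\nu_y(f)}f_\chi \; .
\]
Only finitely many of the $\chi$ occurring in $f$ have $\chi(y)$ below a given bound, so
this makes sense. The operation $\ini_y$ is multiplicative, and $\nu_y$ extends to a
valuation of the fraction field. If $a=f/f'$ and $\nu_y(a)\ge0$, then we identify the
residue $r_y(a)$ with a meromorphic function on $D(F)$. It is $\ini_yf/\ini_yf'$ if
$\nu_y(a)=0$, and zero otherwise.

\begin{Lem}\label{1B}
Let $0\ne f\in\CO$ and $y\in C$. \\[0.1cm]
(a)~For $g\in Q(\BQ)^+$, we have $\nu_y(f\circ g)=\nu_{gy}(f)$ and
$\ini_y(f\circ g)=(\ini_{gy}f)\circ g$. \\[0.1cm]
(b)~For $y'$ close to $y$, we have $\ini_{y'}f=\ini_{y'}(\ini_yf)$. The function
$y'\mapsto\nu_{y'}(f)$ is continuous. \\[0.1cm]
(c)~As $\Imm s\to\infty$, the function $e(-s\nu_y(f))\,f((sy)\cdot x)$ tends to
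$\ini_yf(x)$, locally uniformly in $x\in D(F)$.
\end{Lem}

\begin{Proof}
Part (a) follows from uniqueness of the expansion. For $y'$ near $y$ we have
$y'-y/2\in C$, hence $\chi(y')\ge\chi(y)/2$ for all $\chi$ that occur. Thus only a fixed
finite set of $\chi$ can realize the minimum near $y$, which gives (b).
Part (c) follows from the locally uniform absolute convergence of the expansion on $D$.
\end{Proof}

Let $\CM$ be the field of meromorphic functions on $D'(F)$, viewed as
$U(\BC)$-invariant meromorphic functions on $D(F)$.

\begin{Prop}\label{1C}
Let $\bS$ be Hecke-equivariant. There are an affine open subset
${\rm Spec}\,R$ of $\bS$ and a homomorphism $r:R\to\CM$ such that
\[
\nu_y(a)\ge0 \quad\text{and}\quad r_y(a)=r(a)
\]
for all $a\in R$ and all $y\in C$. The functions $r(a)$ are invariant under
$\Gamma\cap Q(\BQ)^+$.
\end{Prop}

\begin{Proof}
Since $\bS$ is proper, $\nu_y$ has a center $c(y)$ on it. Let $\Omega\subset C$ be the set
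of $y$ such that $r_y$ maps the residue field of $c(y)$ into $\CM$. We show that $\Omega=C$.

First, $\Omega$ is not empty. If the coordinates of $y$ in a rational basis are linearly
independent over $\BQ$, then $\chi\mapsto\chi(y)$ is injective. Every non-zero residue then
has the form $f_\chi/f'_\chi$, and lies in $\CM$.

Second, $\Omega$ is open. Let $y\in\Omega$, and choose an affine neighbourhood
${\rm Spec}\,R$ of $c(y)$ with generators $a_j=f_j/f_j'$ of $R$. For each $j$, either
$\nu_y(a_j)>0$, or $\ini_yf_j=r_y(a_j)\ini_yf'_j$ with $r_y(a_j)\in\CM$. By
Lemma~\ref{1B}~(b), for $y'$ near $y$ we get $\nu_{y'}(a_j)\ge0$ and
$r_{y'}(a_j)=r_y(a_j)$ in both cases. Hence $y'\in\Omega$. The argument also shows that the
morphism ${\rm Spec}\,\CM\to\bS$ defined by $r_y$ is a locally constant function of
$y\in\Omega$.

Third, $\Omega$ is stable under every $g\in Q(\BQ)^+$. Let $c'$ be the center of $\nu_y$ on
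$\bS_g$. By Lemma~\ref{1B}~(a), we have $p_g(c')=c(y)$ and $q_g(c')=c(gy)$. Both extensions
of residue fields are finite. A meromorphic function on $D(F)$ that is algebraic over $\CM$
has a finite orbit under the connected group $U(\BC)$, and so belongs to $\CM$. Therefore
each of the conditions $y\in\Omega$ and $gy\in\Omega$ is equivalent to the condition that
$r_y$ map the residue field of $c'$ into $\CM$.

Now let $y\in C$. By (B1), the set of $g\in Q(\BR)^+$ with $gy\in\Omega$ is open and
non-empty. By real approximation it contains a rational element, so $y\in\Omega$.

As $C$ is connected, the morphism ${\rm Spec}\,\CM\to\bS$ does not depend on $y$. Take for
${\rm Spec}\,R$ any affine neighbourhood of its image. Finally, for
$\gamma\in\Gamma\cap Q(\BQ)^+$ and $a\in R$ we have
$r(a)=r_y(a\circ\gamma)=r_{\gamma y}(a)\circ\gamma=r(a)\circ\gamma$.
\end{Proof}

The next result accounts for the special position of half-lines.

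\begin{Prop}\label{1D}
Assume $\dim U\ge2$. Then every meromorphic function on $D'(F)$ that is invariant under
$\Gamma\cap Q(\BQ)^+$ is constant along the fibres of $D'(F)\to F$.
\end{Prop}

\begin{Proof}
We first note that $U$ is an irreducible representation of $L$ over $\BQ$. Over
$\overline{\BQ}$ it is the direct sum of one non-zero piece for each simple factor of
$\Lie G$. Each piece consists of $W$-invariants, so it is irreducible by highest weight
theory. The pieces are pairwise non-isomorphic, and the Galois group permutes them
transitively. This proves irreducibility.

Suppose that our function is non-constant on the fibre over a general $t\in F$. It descends
to the complex torus $T_t$ obtained by dividing this fibre by $\Gamma\cap W(\BQ)$. The group
$\Gamma_l$ acts on $T_t$ by automorphisms, with origin given by $\sigma(t)$. The class of the
polar divisor is a non-zero, semi-positive, $\Gamma_l$-invariant Hermitian form on $E(\BR)$,
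whose imaginary part is integral on the period lattice. Its kernel is a rational subspace.
On the non-zero quotient, $\Gamma_l$ preserves a lattice and a definite form, hence acts
through a finite group.

Let $H$ be the identity component of the Zariski closure of $\Gamma_l$. The Zariski dense
subgroup $L(\BQ)$ of $L$ commensurates $\Gamma_l$. Thus $H$ is normal in $L$, and in
particular reductive. We have found a non-zero quotient of $E$ with trivial action of $H$, so
there is a non-zero $v\in E(\BR)^H$. The operator $I_t$ commutes with $\Gamma_l$, hence with
$H$. By (B3), $[v,I_tv]$ is a non-zero element of $U(\BR)^H$. Since $U^H$ is rational and
$L$-stable, it equals $U$.

Consequently $\Gamma_l$ acts on $U$ through a finite group. By (B4), the closure of $C$ is a
rational polyhedral cone. Each of its finitely many extremal rays is preserved by the
connected group $L(\BR)^+$, and spans a rational $L$-stable line. Irreducibility gives
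$\dim U=1$, a contradiction.
\end{Proof}

\section{A criterion for regularity along the boundary}\label{2}

In this section $\bS$ is a Hecke-equivariant compactification. For every $F$, fix $R$ and $r$
as in Proposition~\ref{1C}, and generators $a_j=f_j/f_j'$ of $R$. The functions $r(a_j)$ define
a meromorphic map
\[
\varphi_F : D'(F)\dashrightarrow {\rm Spec}\,R\subset\bS \; .
\]
It computes the limits of arcs in general position. Equivariance lets us control all arcs.

\begin{Prop}\label{2A}
Consider an arc with data $(F,y,\psi)$ as in (B6), and let $x\in D'(F)$ be the image of
$\psi(0)$. There is $g\in J(\BQ)^+$ such that all $r(a_j)$ are holomorphic at $gx$, and such
that the limit of the arc in $\bS$ belongs to the finite set
\[
p_g\bigl(q_g^{-1}(\varphi_F(gx))\bigr) \; .
\]
\end{Prop}

\begin{Proof}
The function $\prod_j\ini_yf'_j$ is holomorphic and non-zero on $D(F)$. By (B1), the orbit
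$J(\BR)^+\psi(0)$ is a fibre of $\Phi$. It meets each $U(\BC)$-orbit in a $U(\BR)$-orbit, so no
non-zero holomorphic function vanishes identically on it. By real approximation, we can choose
$g\in J(\BQ)^+$ such that no $\ini_yf'_j$ vanishes at $g\psi(0)$. Then the $r(a_j)$ are
holomorphic at $gx$.

As $g$ centralizes $U$, it sends the lift of the arc to $s\mapsto(sy)\cdot g\psi(e(s))$. By
Lemma~\ref{1B}~(c) and Proposition~\ref{1C}, the function $a_j$ tends to $r(a_j)(gx)$ along this
path as $s\to i\infty$. Its image in $S$ therefore converges to $\varphi_F(gx)$ in $\bS$.

The image in $S_g$ of the original lift is an arc, after a ramified change of parameter. Let
$z\in\bS_g$ be its limit. Then $p_g(z)$ is the limit of the given arc, and
$q_g(z)=\varphi_F(gx)$.
\end{Proof}

\begin{Lem}\label{2B}
Let $X$ be a compactification of $S$, and $x\in X$. The birational map $X\dashrightarrow\bS$ is
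regular at $x$ if and only if the limits in $\bS$ of the arcs converging to $x$ form a countable set.
\end{Lem}

\begin{Proof}
Let $\widehat S$ be the closure of $S$ in $X\times\bS$. Every point of $\widehat S$ lies on an
irreducible curve meeting $S$. The set in question is thus the fibre of $\widehat S\to X$ over
$x$. If it is countable, then it is finite. The proper birational morphism $\widehat S\to X$ is
then an isomorphism near $x$, by Zariski's Main Theorem. The converse is clear.
\end{Proof}

If $\dim U=1$ for all $F$, then we say that \emph{all boundary cones are half-lines}. In this
case there is a unique toroidal compactification $\Stor$. It is smooth, since $\Gamma$ is neat,
and Hecke-equivariant, since no cone decomposition has to be chosen. Its boundary components are
quotients of the spaces $D'(F)$. The limit in $\Stor$ of an arc as in (B6) is given by the image
of $\psi(0)$ in $D'(F)$.

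\begin{Cor}\label{2C}
(a)~The map $S^*\dashrightarrow\bS$ is regular along every stratum for which
$\dim U\ge2$. \\[0.1cm]
(b)~If all boundary cones are half-lines, then $\Stor\dashrightarrow\bS$ is a morphism.
\end{Cor}

\begin{Proof}
The finite set in Proposition~\ref{2A} depends only on $(F,x,g)$. There are countably many $F$
and $g$, and a point of $\Stor$ has countably many preimages $x$. So (b) follows from
Lemma~\ref{2B}. If $\dim U\ge2$, then by Propositions~\ref{1C} and \ref{1D}, the point
$\varphi_F(gx)$ depends only on $g$ and on the image of $x$ in $F$. The same reasoning gives (a).
\end{Proof}

\section{Statement of the main results}\label{3}

We keep the hypotheses of Section~\ref{1}.

\begin{Thm}\label{3A}
Let $\bS$ be a Hecke-equivariant compactification of $S$. \\[0.1cm]
(a)~If some boundary cone has dimension at least two, then $\bS=S^*$. \\[0.1cm]
(b)~If all boundary cones are half-lines, then $\bS=S^*$ or $\bS=\Stor$.
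\end{Thm}

\begin{Cor}\label{3B}
The variety $S$ has a smooth Hecke-equivariant compactification if and only if all its boundary
cones are half-lines.
\end{Cor}

\begin{Proof}
If they are, take $\Stor$. If not, then $\dim S\ge2$, and $S^*-S$ has codimension at least two
\cite{BB}. Were $S^*$ smooth, we would have $\pi_1(S)=\pi_1(S^*)$, and all arcs would have trivial
monodromy. This contradicts (B6).
\end{Proof}

Let us turn to Kuga--Sato families. Assume that $G$ is the derived group of the group underlying
pure Shimura data with connected component $D$. Let $V$ be a rational representation of that
group, of Hodge type $\{(-1,0),(0,-1)\}$, on which $G$ acts non-trivially. Choose a
$\Gamma$-stable lattice $\Lambda\subset V$, and put
\[
\Pi=\Lambda\rtimes\Gamma \; , \qquad A=\Pi\backslash\bigl(V(\BR)\times D\bigr) \; .
\]
This is an Abelian scheme over $S$. For $g\in G(\BQ)^+$, let $A_g$ be the quotient of
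$V(\BR)\times D$ by $\Pi\cap g^{-1}\Pi g$. As before, there are finite \'etale morphisms
$p_g,q_g:A_g\to A$, and Definition~\ref{1A} applies word for word. Denote by $T_g$ the finite
correspondence $(p_g,q_g)_*[A_g]$; it acts on cohomology as $p_{g*}q_g^*$.

Fix an open compact subgroup $K$ of the group of finite adelic points of $G$. For a prime $\ell$,
we say that $g$ is \emph{supported at $\ell$} if it lies in $K\cdot G(\BQ_\ell)$. When $\Gamma$ is
the congruence subgroup defined by $K$, such elements give components of Hecke correspondences
at $\ell$.

\begin{Thm}\label{3C}
The family $A$ has no Hecke-equivariant compactification. More precisely, for every prime $\ell$
there is an element $g\in G(\BQ)^+$, supported at $\ell$, for which no compactification of $A$ is
equivariant.
\end{Thm}

Given a compactification $\bA$ and a finite correspondence $T$ on $A$, write $\overline T$ for the
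closure of $T$ in $\bA\times\bA$.

\begin{Thm}\label{3D}
Let $\bA$ be any smooth projective compactification of $A$, and $\ell$ any prime. There is
$g\in G(\BQ)^+$, supported at $\ell$, such that
\[
\overline{T_g}\circ{}^t\overline{T_g} \qquad\text{and}\qquad \overline{T_g\circ{}^tT_g}
\]
act differently on $H^2(\bA,\BQ)$.
\end{Thm}

Thus taking closures does not define an action of the algebra of correspondences generated by the
$T_g$ on the motive of $\bA$, whether for rational or for homological equivalence.
Specializing to the situation of \cite{W}, we obtain the following.

\begin{Cor}\label{3E}
Let $S$ be a connected Picard surface of neat level, for any imaginary quadratic field. Then $S$
has exactly two Hecke-equivariant compactifications. For $N\ge1$, the $N$-th fibre power of the
universal Abelian threefold over $S$ has none, and the conclusion of Theorem~\ref{3D} holds for
each of its smooth projective compactifications.
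\end{Cor}

\begin{Proof}
Here $G$ is a special unitary group of signature $(2,1)$, and $\dim U=1$. The morphism
$\Stor\to S^*$ contracts elliptic curves, so the two compactifications differ. For $V$, take $N$
copies of the standard representation.
\end{Proof}

\begin{Rem}
Theorems~\ref{3C} and \ref{3D} concern the whole compactification. They do not prevent the Hecke
algebra from acting on a direct factor of its motive. The interior motive of \cite{W} is such a
factor. So is Scholl's motive \cite{Sc} over a modular curve, a case to which both theorems apply.
\end{Rem}

\section{Proof of the classification}\label{4}

We first show that certain boundary curves cannot be contracted. This does not use equivariance.
We rely on Borel's extension theorem \cite{B}: a holomorphic map
$(\Delta^*)^a\times\Delta^b\to S$ extends to a holomorphic map $\Delta^{a+b}\to S^*$.

\begin{Lem}\label{4A}
Let $\bS$ be a compactification of $S$. \\[0.1cm]
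(a)~A morphism $\rho:S^*\to\bS$ extending the identity is an isomorphism. \\[0.1cm]
(b)~Assume that all boundary cones are half-lines, and let $\rho:\Stor\to\bS$ extend the identity.
Then the composition of $\rho$ with the map $\Gamma_h\backslash F\to\Stor$ induced by $\sigma$ has
finite fibres.
\end{Lem}

\begin{Proof}
Given $F$, choose $y\in C\cap\Gamma$. By (B1) and (B2), the point $(sy)\cdot\sigma(t)$ lies in $D$
whenever $\Imm s>0$. As $\Gamma_h$ commutes with $U$ and preserves $\sigma$, we get a holomorphic map
\[
\iota:(\Gamma_h\backslash F)\times\Delta^*\longrightarrow S \; , \qquad
(t,e(s))\longmapsto(sy)\cdot\sigma(t) \; .
\]
For fixed $s$ it is an immersion, since its lift to $D$ projects to $t\in F$.

For (a), suppose that $\rho$ contracts an irreducible curve. Its generic point lies in the stratum
of some $F$. By (B5), it is dominated by a smooth connected curve
$Y^\circ\to\Gamma_h\backslash F$; let $Y$ be the smooth completion of $Y^\circ$. By Borel's theorem,
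$\iota$ induces a holomorphic map $Y\times\Delta\to S^*$. It sends $Y\times\{0\}$ onto the
contracted curve. After composition with $\rho$, the curve $Y\times\{0\}$ goes to a point. Hence
for small $z$, the compact curve $Y\times\{z\}$ goes into an affine neighbourhood of that point, and
is contracted too. For $z\ne0$ this is impossible, because $\rho$ is the identity on $S$ and
$\iota(\cdot,z)$ is an immersion. So $\rho$ is finite and birational onto a normal variety, hence an
isomorphism.

In (b), the variety $\Gamma_h\backslash F$ is compact by (B5), and $\iota$ extends to
$(\Gamma_h\backslash F)\times\Delta\to\Stor$. The same argument applies.
\end{Proof}

\begin{Proofof}{Theorem~\ref{3A}~(a)}
Let $Z\subset S^*$ be the closed subset where $S^*\dashrightarrow\bS$ is not regular. For
$g\in G(\BQ)^+$, let $Z_g\subset S_g^*$ be the corresponding subset for
$S_g^*\dashrightarrow\bS_g$. We claim that
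\[
p_g^{-1}(Z)=Z_g=q_g^{-1}(Z) \; .
\]
Let $x'\in S_g^*$. The finite surjection $p_g:S_g^*\to S^*$ is open, its target being normal. So
every arc converging to $p_g(x')$ lifts, after a ramified change of parameter, to an arc converging
to $x'$. It follows that the finite map $p_g:\bS_g\to\bS$ sends the set of limits attached to $x'$
in Lemma~\ref{2B} onto the set attached to $p_g(x')$. One is countable if and only if the other is.
The same holds for $q_g$, which proves the claim.

Consequently, the preimage of $Z$ in any $F$ is closed and stable under $Q(\BQ)^+$. The orbits of
this group in $F$ are dense. Thus $Z$ is a union of strata. If it is not empty, then being closed,
it contains a closed stratum. By our hypothesis and (B5), all closed strata have $\dim U\ge2$. This
contradicts Corollary~\ref{2C}~(a). Hence $S^*\to\bS$ is a morphism, and we conclude by
Lemma~\ref{4A}~(a).
\end{Proofof}

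\begin{Lem}\label{4B}
Assume that $G$ has $\BQ$-rank one. Then $G(\BQ)^+$ permutes the proper rational boundary
components transitively, and $E$ has no $L$-stable rational subspace other than $0$ and $E$.
\end{Lem}

\begin{Proof}
All proper parabolic $\BQ$-subgroups are minimal, hence conjugate under $G(\BQ)$. The group $Q(\BR)$
meets every component of $G(\BR)$. By real approximation, $G(\BQ)=G(\BQ)^+Q(\BQ)$, which gives the
first assertion.

Identify $E$ with the weight one space of $w$ in $\Lie G$, and let $0\ne v\in E(\BQ)$. By the graded
Jacobson--Morozov theorem, $v$ belongs to a rational $\mathfrak{sl}_2$-triple whose neutral element
$h$ lies in $\Lie L$. This element is tangent to a split torus commuting with $w$. The rank being
one, $h$ is a multiple of the derivative of $w$. Since $[h,v]=2v$, the eigenspaces of $h$ for the
eigenvalues $0$ and $2$ are $\Lie L$ and $E$. The representation theory of $\mathfrak{sl}_2$ gives
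$[\Lie L,v]=E$.
\end{Proof}

\begin{Proofof}{Theorem~\ref{3A}~(b)}
By (B5), the $\BQ$-rank is one. Corollary~\ref{2C}~(b) provides a morphism $\rho:\Stor\to\bS$. Let
$\beta_F:D'(F)\to\bS$ be the holomorphic map it induces. By normalization, $\rho$ lifts to
$S_g^{\rm tor}\to\bS_g$ for every $g\in G(\BQ)^+$. Hence there is a map $\beta':D'(F)\to\bS_g$ with
\[
p_g\circ\beta'=\beta_F \; , \qquad q_g\circ\beta'=\beta_{gF}\circ g \; .
\]
Since $p_g$ and $q_g$ are finite, $g$ carries the germs of the fibres of $\beta_F$, viewed as sets,
to those of $\beta_{gF}$.

Consider the points of $D'(F)$ near which these germs are the leaves of a holomorphic foliation.
They form a non-empty open set, stable under $Q(\BQ)^+$. By (B1) and real approximation, this set
is all of $D'(F)$. Let $\CT$ be the tangent bundle of the foliation. It is invariant under
$Q(\BQ)^+$, hence under $Q(\BR)^+$. By Lemma~\ref{4B}, its rank does not depend on $F$.

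If $\CT=0$, then $\rho$ is finite, and $\bS=\Stor$. Assume $\CT\ne0$. At the image of $\sigma(t)$,
the tangent space of $D'(F)$ is the sum of the vertical space $E(\BR)$ and the tangent space to the
section. These are distinct weight spaces of $w$, so $\CT$ splits accordingly. If its horizontal
part were non-zero for one $t$, then it would be so for all $t$, by transitivity of $L(\BR)^+$ on
$F$. The differential of $\beta_F\circ\sigma$ would be nowhere injective, contradicting
Lemma~\ref{4A}~(b). Therefore $\CT$ is vertical along the section, and by translation under
$W(\BR)$, everywhere.

On the torus $T_t$ over $t$, the foliation is invariant under translations. Its leaves are
components of fibres of $\rho$, hence compact. They are thus the translates of a subtorus, given by
a non-zero rational subspace $E_t\subset E$. This subspace varies continuously with $t$, so it is
constant, and therefore $L$-stable. By Lemma~\ref{4B}, $E_t=E$. Hence $\rho$ is constant on the
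fibres of $\Stor\to S^*$, and factors through the normal variety $S^*$. Lemma~\ref{4A}~(a) shows
that $\bS=S^*$.
\end{Proofof}

\section{The case of Kuga--Sato families}\label{5}

We use the notation of Section~\ref{3}. Let $F$ be a proper rational boundary component and
$y\in C\cap U(\BQ)$. Up to sign and shift, $w$ splits the weight filtration of the limit mixed Hodge
structure on $V$ \cite[Chap.~4]{P}. Given the Hodge type of $V$, the weights of $w$ on $V$ lie in
$\{-1,0,1\}$. The Lie algebra of $G$ is simple over $\BQ$ and acts non-trivially on $V$, hence
faithfully. In particular, $y\Lambda\ne0$.

In the Lie algebra $V\oplus\Lie G$ of $V\rtimes G$, conjugation by $\mu\in\Lambda$ and by $w(m)$ is
given by
\[
(\ast)\qquad
(\lambda,y)\longmapsto(\lambda-y\mu,\,y) \qquad\text{and}\qquad
(\lambda,y)\longmapsto m^2\bigl(m^{-2}w(m)\lambda,\,y\bigr) \; .
\]
Given a prime $\ell$, we may choose $m=\ell^n\ge2$ such that $w(m)$ is supported at $\ell$. It
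suffices to take $m$ congruent to $1$ modulo a sufficiently divisible integer prime to $\ell$.

\begin{Lem}\label{5A}
Let $m\ge2$. No non-empty subset $\Theta$ of a lattice in $V$ is stable both under translation by
$y\Lambda$ and under $m^{-2}w(m)$.
\end{Lem}

\begin{Proof}
The operator $m^{-2}w(m)$ is invertible, and its powers tend to zero. A lattice being discrete,
stability forces $\Theta\subset\{0\}$. But $\{0\}$ is not stable under translation by $y\Lambda$.
\end{Proof}

The sets $\Theta$ will come from local monodromy. Let $X$ be a smooth, dense, Zariski open subset of
a connected normal complex space $\overline X$. A \emph{meridian} is an element of $\pi_1(X)$
conjugate to a small, positively oriented loop around a general point of a divisor in
$\overline X-X$. Let $\overline X{}'\to\overline X$ be a finite surjection of such spaces, \'etale
over $X$, and let $X'$ be the preimage of $X$. At the general point of a divisor, the map looks like
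$z\mapsto z^n$ in the normal direction. Therefore:
\begin{enumerate}
\item[(M)] every meridian of $X$ has a positive power that is a meridian of $X'$, and every meridian
of $X'$ is a positive power of a meridian of $X$.
\end{enumerate}

\begin{Proofof}{Theorem~\ref{3C}}
Fix $F$, a point $t\in F$, and $y\in C$ generating $\Gamma\cap\BQ y\ne0$. Put $g=w(m)$, with $m$
chosen as above. Suppose that a compactification $\bA$ is equivariant for $g$.

Let $B\to\Delta^*$ be the pull-back of $A$ along the map $e(s)\mapsto(sy)\cdot\sigma(t)$. Its
fundamental group is $\Pi_0=\Lambda\rtimes\exp(\BZ y)$. The map $\Delta^*\to S$ extends to
$\Delta\to S^*$. Pulling back the closure of $A$ in $\bA\times S^*$, we see that the closure of $B$ in
$\bA\times\Delta$ is analytic, and proper over $\Delta$. Let $\bB$ be its normalization. The fibre of
$\bB$ over $0$ is non-empty and compact, and is a union of finitely many divisors.

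A meridian of $B$ maps to a positive multiple of $y$, so its logarithm is a positive multiple of
$(\lambda,y)$ for a unique $\lambda\in V$. Let $\Theta$ be the set of these $\lambda$. It is not
empty. There are finitely many conjugacy classes of meridians, and $\Pi_0$ preserves a lattice in
$V\oplus\Lie G$. Hence $\Theta$ is contained in a lattice of $V$. By $(\ast)$, it is stable under
translation by $y\Lambda$.

The element $g$ sends $(sy)\cdot\sigma(t)$ to $(m^2sy)\cdot\sigma(t)$. It therefore acts on the
universal covering of $B$. Apply the construction of $\bB$ to $A_g\subset\bA_g$. We obtain a family
$B_g$ over a punctured disc $\Delta_g^*$, with fundamental group $\Pi_0\cap g^{-1}\Pi_0g$, and a
normal extension $\bB_g$ over $\Delta_g$. Both $p_g$ and $q_g$ induce finite maps
$\bA_g\times\Delta_g\to\bA\times\Delta$, hence finite surjections $\bB_g\to\bB$. On fundamental
groups, they are the inclusion and conjugation by $g$, respectively.

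By (M), every meridian $\gamma$ of $B$ has a positive power $\gamma^n$ such that $g\gamma^ng^{-1}$ is
a positive power of a meridian. By $(\ast)$, the set $\Theta$ is stable under $m^{-2}w(m)$. This
contradicts Lemma~\ref{5A}.
\end{Proofof}

Now let $\bA$ be smooth and projective, and $g\in G(\BQ)^+$. Choose a smooth projective
compactification $Y$ of $A_g$ on which $p_g$ and $q_g$ extend to morphisms $p,q:Y\to\bA$. Since $p_g$
and $q_g$ are proper, $p^{-1}(A)=q^{-1}(A)=A_g$.

\begin{Lem}\label{5B}
Assume that $\overline{T_g}\circ{}^t\overline{T_g}$ and $\overline{T_g\circ{}^tT_g}$ agree on
$H^2(\bA,\BQ)$. Let $P\subset Y-A_g$ be a prime divisor such that $p(P)$ is a divisor. Then $q(P)$
is a divisor.
\end{Lem}

\begin{Proof}
Let $H$ be a general hyperplane section of $\bA$, and $M=p^*H$. The first correspondence sends the
class of $H$ to that of the effective divisor
\[
H_1=p_*q^*q_*M \; .
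\]
Let $Y'$ be a smooth compactification of $A_g\times_{q_g,A,q_g}A_g$, taken component by component, on
which the two projections extend to $s_1,s_2:Y'\to Y$. The second correspondence sends the class of
$H$ to that of
\[
H_2=p_*s_{1*}s_2^*M \; .
\]
The divisors $H_1$ and $H_2$ agree on $A$. Both $M$ and $s_2^*M$ are general members of linear systems
without base points, so neither has a component in the boundary. Thus $H_2$ is the closure of its
restriction to $A$, and $H_1-H_2$ is effective. It is homologically trivial by assumption. As $\bA$ is
projective, it is zero. So $H_1$ has no component in the boundary.

Suppose that $q(P)$ has codimension at least two. The general fibre of $P\to q(P)$ has positive
dimension, and $p$ is generically finite on $P$. This fibre therefore contains a complete curve not
contracted by $p$. Such a curve meets $M$, since $H$ is ample. It follows that $q(P)$ is contained in
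$q(M)$, which is the support of $q_*M$. Hence $P$ is a component of $q^*q_*M$, and $p(P)$ is a
boundary component of $H_1$. This is a contradiction.
\end{Proof}

\begin{Proofof}{Theorem~\ref{3D}}
Some meridian of $A\subset\bA$ has non-trivial image in $\Gamma$. Otherwise, $\bA$ being smooth, the
map $\pi_1(A)=\Pi\to\Gamma$ would factor through $\pi_1(\bA)$. Every arc in $A$ would then have
trivial monodromy in $\Gamma$. Applying (B6) to an arc in the zero section that leaves $S$, we see that
this is false.

Take such a meridian, and represent it by an arc transversal to the boundary divisor. By (B6), its
image in $\Gamma$ is an element $y\in C$, for some $F$. Let $\Theta$ be the set of $\lambda\in V$ such
that a positive multiple of $(\lambda,y)$ is the logarithm of a unipotent meridian. It is not empty,
and by $(\ast)$ it is stable under translation by $y\Lambda$.

We check that $\Theta$ lies in a lattice. There are finitely many conjugacy classes of meridians, so
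the logarithms $c\cdot(\lambda,y)$ in question lie in one $\Pi$-stable lattice of $V\oplus\Lie G$. The
vectors $cy$ lie in finitely many $\Gamma$-orbits. Divisibility in a $\Gamma$-stable lattice of
$\Lie G$ is constant on each orbit, so $c$ takes only finitely many values. Thus the elements of
$\Theta$ have bounded denominators.

Put $g=w(m)$, with $m\ge2$ a power of $\ell$ such that $g$ is supported at $\ell$. Suppose that the
two correspondences of the theorem agree on $H^2(\bA,\BQ)$, and let $\gamma$ be a meridian of $A$. The
morphism $p:Y\to\bA$ is finite over the generic point of each boundary divisor. As in (M), some
positive power $\gamma^n$ is a meridian around a prime divisor $P\subset Y-A_g$ such that $p(P)$ is a
divisor. By Lemma~\ref{5B}, $q(P)$ is a divisor as well, and it lies in $\bA-A$. Hence
$g\gamma^ng^{-1}$ is a positive power of a meridian. By $(\ast)$, the set $\Theta$ is stable under
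$m^{-2}w(m)$. This contradicts Lemma~\ref{5A}.
\end{Proofof}

\end{document}
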